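# Phononic transparency over exponentially long distances with isotopic defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isotopic defects in a harmonic chain can be arranged to reduce phonon scattering in a targeted frequency window (TFW). We give a feedback rule for placing them that controls all orders of multiple scattering at any mass contrast. For a narrow TFW of half-width $W$, at zero frequency or around almost any frequency in the band, it yields exponentially many arrangements that stay transparent up to lengths $\exp(B/W)$. Their entropy can approach the largest value compatible with transparency at the central frequency alone. We prove that this exponential law is optimal up to the constant $B$, and we determine which monotone attenuation profiles are attainable.

## Introduction

A harmonic chain with two isotopes is the simplest solid in which disorder impedes heat flow [1,2]. With independently placed defects, a chain of $N$ atoms transmits only a frequency range of order $N^{-1/2}$. Correlations between the defect positions can widen this range or move it.

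Izrailev and Krokhin [3] related the inverse localization length to the power spectrum of weak disorder, and Ref. [4] carried this over to continuously distributed masses. Ong [5] treated two-valued masses by annealing their structure factor, and demonstrated transparency numerically in chains of 4000 atoms. That criterion is of second order in the mass difference. It gives no guarantee for longer chains, and the transparency was found to deteriorate as the TFW moves up in frequency.

Other work goes beyond second order. For weak continuous stealthy disorder, the localization length can scale as an arbitrarily high power of the inverse disorder strength [6]. For identical point scatterers, a residual attenuation is found at fourth order [7]. At finite contrast, a single transparent frequency can be produced by resonance [8] or by placing each scatterer in response to the preceding ones [9].

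The strongest finite-contrast result known to us is that of Zhao and Li [10]. Near a tuned resonance of a hopping chain, their recursive blocks of fixed depth $r$ give a window of order $N^{-1/(2r+2)}$, with an entropy per cell proportional to $2^{-r}$. Exact transparency on an interval is not to be expected, since Kotani's theorem excludes it for aperiodic ergodic potentials with finitely many values [11].

In this work we obtain a window of order $1/\ln N$ at fixed entropy, and show that no larger order is possible. Entropy matters here because a periodic crystal is trivially free of attenuation in its pass bands. We borrow the idea of noise shaping from exponentially accurate one-bit quantization [12,13]. That theory is linear and corresponds to single scattering. Our main step is a stable nonlinear version, proved by controlling a $\bar\partial$ derivative, a device familiar from asymptotic analysis [14].

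We first state the results, then describe the feedback rule and realize it at low and mid frequency. Finally, we derive the limits on opacity and transparency. All results are analytical.

## Model of isotopic disorder in the 1-D chain

We set the spring and lattice constants to one. Site $n$ has mass $m_n=m+c_n\Delta m$, with $c_n\in\{0,1\}$ and $\Delta m=m_{\rm id}-m>0$. We call $(c_1,\dots,c_N)$ a *word*. It contains $N_{\rm id}=\sum c_n$ defects and lies between two host leads. The displacements obey

$$u_{n+1}+u_{n-1}=(2-m_n\omega^2)u_n .\tag{1}$$

The host band is $m\omega^2=4\sin^2(k/2)$, $0<k<\pi$. We write $\Xi(\omega)$ for the transmittance and $\mathcal L=-\ln\Xi$ for the loss. The inverse localization length is $\gamma=\limsup_{N\to\infty}\mathcal L/2N$.

With $p_n=u_{n+1}-u_n$, site $n$ maps $(u_n,p_{n-1})$ to $(u_{n+1},p_n)$ by

$$M_n=(I+e_{12})(I-m_n\omega^2e_{21}),\tag{2}$$

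where $e_{ij}$ are the matrix units. Take a complex coordinate $\psi$ on this real plane. In the basis $(\psi,\bar\psi)$, the transfer matrix $\Pi$ of a word lies in $SU(1,1)$. It acts on the unit disc by a Möbius map, which preserves the metric $2|dr|/(1-|r|^2)$.

Let $r_{\rm h}(\omega)$ be the fixed point of the host matrix in the disc. Then

$$\mathcal L=2\ln\cosh(d/2),\qquad d=\operatorname{dist}(r_{\rm h},\Pi r_{\rm h})\le 2\operatorname{dist}(0,r_{\rm h})+\operatorname{dist}(0,\Pi 0).\tag{3}$$

In the plane-wave basis, where $r_{\rm h}=0$, this is the usual relation $1/\Xi=|\Pi_{11}|^2$. Note that $\partial\mathcal L/\partial d\le1$.

## Localization length in the frequency window

Fix a concentration $0<c<1$ and a central frequency $\omega_0$ with wave number $k_0$. Let $\mathcal N(L,\eta)$ count the words of length $L$ with concentration within $\eta$ of $c$ and $\Xi(\omega_0)\ge1/2$. The entropy available at this single frequency is

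$$h(\omega_0,c)=\lim_{\eta\downarrow0}\limsup_{L\to\infty}L^{-1}\ln\mathcal N(L,\eta).$$

At zero frequency it is the full mixing entropy, $h(0,c)=-c\ln c-(1-c)\ln(1-c)$. For irrational $k_0/\pi$ we show below that it is positive for all small $c$, and for every $c$ if $m_{\rm id}\omega_0^2<4$.

We set $\mathcal L_0=0$ for $\omega_0>0$. For $\omega_0=0$ we set $\mathcal L_0=\ln[(m+\bar m)^2/4m\bar m]$, with $\bar m=m+c\Delta m$. This is the contact loss of a uniform slab of mass $\bar m$. For the parameters of Ref. [5], $c=0.1$ and $m_{\rm id}/m=2.6$, it gives $e^{-\mathcal L_0}>0.994$.

**Result 1 (transparency).** *Let $\omega_0=0$, or let $k_0/\pi$ be irrational. Let $0<h<h(\omega_0,c)$ and $\varepsilon>0$. There are $B,W_0,N_0>0$ such that, for all $0<W\le W_0$ and $N\ge N_0$, at least $e^{hN}$ words of length $N$ have concentration within $\varepsilon$ of $c$ and satisfy*

$$\mathcal L(\omega)\le\mathcal L_0+\varepsilon+Ne^{-B/W}\quad\text{for all }\omega>0\text{ with }|\omega-\omega_0|\le W.\tag{4}$$

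**Result 2 (optimality).** *Take any set of at least $e^{hN}$ words of length $N$, and any window of wave numbers of width $\Delta k$. The average of $\mathcal L$ over the set and the window is at least*

$$\frac{NJ_+}{e}\left(\frac{J_-}{J_+}\right)^{\pi/\Delta k},\qquad J_+=2\ln\frac{m_{\rm id}}m,\quad J_-=\left(\frac{h\,\Delta m}{2m_{\rm id}}\right)^2.\tag{5}$$

Since $dk/d\omega\ge\sqrt m$, the bound (5) is at least $Ne^{-B'/W}$ for the window of Result 1, with $B'$ depending only on $h$ and the masses. The largest transparent length at entropy $h$ therefore has a logarithm of exact order $1/W$. The range of $h$ in Result 1 cannot be extended beyond $h(\omega_0,c)$, by the definition of that quantity.

**Result 3 (attainable profiles).** *Keep the hypotheses of Result 1, and let $\Phi\ge0$ be nonincreasing on $(0,1)$. Replace $B/W$ in (4) by $\Phi(|\omega-\omega_0|)$. The resulting bound holds on some fixed punctured neighbourhood of $\omega_0$, for at least $e^{hN}$ such words and all large $N$, if and only if $\int_0^1\Phi(x)\,dx<\infty$.*

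For example, the attenuation profile $\exp(-|\omega-\omega_0|^{-a})$ is attainable for $0<a<1$, but not for $a=1$.

## Generation of disordered structures by feedback

We build the chain block by block. Let $z=x+iy$ be a rescaled detuning, continued to complex values, and write $f^*(z)=\overline{f(\bar z)}$.

**The filter.** Fix a smooth function $0\le\chi\le1$ that equals 1 on $(-\infty,\frac12]$ and 0 on $[1,\infty)$. Let $\sigma$ be a positive measure on $(0,1]$ of mass at most one. With $s=i/z$, define

$$H(z)=\frac{\chi(\operatorname{Re}s)}{(2-s)^6}\exp\left[-\int\frac{1-s}{1+w(1-s)}\,d\sigma(w)\right]\tag{6}$$

for $\operatorname{Re}s\le1$. Set $H=0$ elsewhere, including at $z=0$.

For $\operatorname{Re}s\le1$ the integrand has real part

$$\frac{1-\operatorname{Re}s+w|1-s|^2}{|1+w(1-s)|^2}\ge0,\tag{7}$$

and its $s$-derivative has modulus at most one. Also $|2-s|\ge\max(1,|s|)$. Hence $|H|\le\min(1,|z|^6)$ and $\nabla H=O(|z|^4)$ near zero, so $H$ is continuously differentiable.

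Because $\operatorname{Re}s=y/|z|^2$, the region $\operatorname{Re}s\ge\frac12$ is the disc $K=\{|z-i|\le1\}$, on which $|z|^2\le2y$. Outside $K$, and at infinity, $H$ is holomorphic and nonzero. There are constants $C_1,C_2$, independent of $\sigma$, such that

$$|H|\ge 1/C_1\ \text{ on }|z|=3;\qquad |H|,\,|H^*|\le2y\ \text{ and }\ |\bar\partial H|\le C_2y^2\ \text{ on }K.\tag{8}$$

For real $z=x$ with $0<|x|\le w$ we have $w|1-s|\ge1$, so (7) is at least $1/4w$. Therefore

$$|H(x)|\le\exp\left[-\int_{w\ge|x|}\frac{d\sigma(w)}{4w}\right].\tag{9}$$

**The rule.** Fix a small $\tau>0$. Let $j=1$ at low frequency and $j=0$ at mid frequency. Our blocks have polynomial transfer matrices

$$\begin{pmatrix}\alpha&z^j\beta\\ z^j\beta^*&\alpha^*\end{pmatrix},\qquad \alpha\alpha^*-z^{2j}\beta\beta^*=1 .$$

A block is *admissible for the command* $\kappa\in\mathbb C$ if

$$|\alpha-1-i\tau z/2|\le\tau^{5/4},\qquad|\beta-\kappa|\le\tau^{3/2}\qquad\text{for }|z|\le4.\tag{10}$$

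The controller stores a function $g_n(z)$, starting from $g_0=0$. Given $g=g_n$, it performs three steps.

1. It issues the command $\kappa=-i\tau\lim_{z\to\infty}zg(z)$, and any admissible block is appended.
2. It forms $F=(\alpha g+\beta)/D$, where $D=\alpha^*+z^{2j}\beta^*g$. On $2<|z|<4$ it splits the Laurent series $F/H=U+V$ into its nonnegative powers $U$ and negative powers $V$.
3. It sets $g_{n+1}=F-HU$ for $|z|<4$ and $g_{n+1}=HV$ for $|z|>2$. These agree on the overlap.

The function $z^jg_n$ tracks the reflection amplitude, and the block maps it to $z^jF$. The correction $HU$ is the tracking error, which the filter makes tiny in the TFW. Only values on the circle $|z|=3$ are needed to compute the commands.

**Stability lemma.** *There are absolute constants $\tau_0,C$ such that the following holds for $\tau\le\tau_0$, every $\sigma$, and every choice of admissible blocks. The rule is well defined, $|\kappa|\le C\tau^{3/2}$ and $|g_n|\le C\tau^{1/2}$. The product $\Pi_n$ of the first $n$ blocks satisfies*

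$$\operatorname{dist}(0,\Pi_n(x)0)\le C\tau^{1/2}+n|H(x)|\qquad(-1\le x\le1).\tag{11}$$

*Proof.* All $O$-constants are absolute. Put $A=24C_1C_2\tau^{1/2}$. Our induction hypothesis is that $g=g_n$ is continuously differentiable in the plane and tends to zero at infinity, that $\nu=\bar\partial g$ vanishes outside $K$, and that on $K$

$$|\rho|\le2,\qquad|\nu|\le Ay|\rho|,\qquad\text{where }\rho=1-z^{2j}gg^*.\tag{12}$$

This holds for $g_0=0$.

*(i) Size of the state.* The Cauchy–Pompeiu formula gives

$$g(z)=\frac1\pi\int_K\frac{\nu(\zeta)}{z-\zeta}\,d^2\zeta .$$

We have $|\nu(\zeta)|\le2A\operatorname{Im}\zeta\le4A$ and $\int_Kd^2\zeta/|z-\zeta|\le2\pi$. For $z\in K$ we also have $|\bar z-\zeta|\ge\operatorname{Im}\zeta$. Thus

$$|g|\le8A,\qquad|\kappa|\le4A\tau,\qquad|g(z)-g(\bar z)|\le8Ay\ \text{ on }K.\tag{13}$$

It follows that $\beta=O(\tau^{3/2})$ and $D=1-i\tau z/2+O(\tau^{5/4})$ on $|z|\le4$. In particular $D\neq0$, so the step is well defined.

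*(ii) Size of the correction.* By (10) and (13),

$$F=[(1+i\tau z)g+\kappa]+(\beta-\kappa)+O(\tau^{7/4}).$$

By the choice of $\kappa$, the bracket is holomorphic for $|z|>2$ and vanishes at infinity. So is its quotient by $H$, which therefore contributes nothing to $U$. The other terms total at most $2\tau^{3/2}$ in modulus. Cauchy's formula on $|z|=3$ gives

$$|U|\le6C_1\tau^{3/2}\qquad(|z|\le2).\tag{14}$$

*(iii) Damping.* The determinant condition gives two exact identities,

$$\bar\partial F=\frac{\nu}{D^2},\qquad\rho_F:=1-z^{2j}FF^*=\frac{\rho}{DD^*}.$$

On $K$, they imply $|\bar\partial F|\le Ay|\rho_F|\,|D(\bar z)/D(z)|$. Cauchy's estimates for the polynomials in (10), with the last bound in (13), give

$$D(\bar z)-D(z)=-\tau y+O(\tau^{5/4}y).$$

Since $D=1+O(\tau)$, we obtain

$$|\bar\partial F|\le Ay|\rho_F|\left(1-\tfrac34\tau y\right).\tag{15}$$

The weight $\rho$ is essential here. It makes every error term carry a factor $y$, so the damping prevails even where $K$ touches the real axis.

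*(iv) Closing the induction.* The function $g_{n+1}$ has the required regularity, decay and support of $\bar\partial g_{n+1}$ by construction. On $|z|\le2$ it is $O(\tau^{1/2})$, so its weight $\rho'$ satisfies $\frac12\le|\rho'|\le2$. By (8) and (14), $\rho'-\rho_F=O(\tau^{3/2}y)$ on $K$. Since $\bar\partial g_{n+1}=\bar\partial F-U\bar\partial H$,

$$|\bar\partial g_{n+1}|\le Ay|\rho'|\left(1-\tfrac12\tau y\right)+6C_1C_2\tau^{3/2}y^2\le Ay|\rho'| .$$

The last inequality is the choice of $A$. This restores (12).

*(v) Tracking.* For real $|x|\le1$, the block is a hyperbolic isometry taking $x^jg_n(x)$ to $x^jF(x)$. The latter point and $x^jg_{n+1}(x)$ are both $O(\tau^{1/2})$, and they differ by at most $6C_1\tau^{3/2}|H(x)|$. Their hyperbolic distance is thus at most $|H(x)|$. Summing over the blocks gives $\operatorname{dist}(\Pi_n0,x^jg_n)\le n|H(x)|$, and (11) follows. ∎

**Choice of the filter.** The next two sections construct admissible blocks. For every $\sigma$ and $N\ge N_0$, they give at least $e^{hN}$ words with concentration within $\varepsilon$ of $c$ and

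$$\mathcal L(\omega)\le\mathcal L_0+\varepsilon+N|H(z(\omega))|\qquad(|\omega-\omega_0|\le W_0).\tag{16}$$

Here $z(\omega)$ is real and $|z(\omega)|\le C_3|\omega-\omega_0|$. The constants $C_3\ge1$, $W_0\le1/C_3$ and $N_0$ do not depend on $\sigma$.

Taking $\sigma$ to be a unit mass at $w=C_3W$, Eq. (9) then gives Result 1 with $B=1/4C_3$.

For an integrable $\Phi$, put $\tilde\Phi(x)=\Phi(x/C_3)$. Place the mass $2^{2-l}\tilde\Phi(2^{-l-1})$ at $w=2^{-l}$ for each $l\ge l_0$. By monotonicity the total mass is at most $16\int_0^{2^{-l_0}}\tilde\Phi\,dx$, which is below one for large $l_0$. Equation (9) gives $|H(x)|\le e^{-\tilde\Phi(|x|)}$ for $0<|x|\le2^{-l_0}$. This is the sufficiency part of Result 3.

## Phononic transparency at low frequency

Let $\omega_0=0$, $v=p/(\omega\sqrt{\bar m})$ and $\psi=u-iv$. In the variables $(u,v)$, Eq. (2) becomes

$$M_n=(I+\omega\sqrt{\bar m}\,e_{12})(I-\omega m_ne_{21}/\sqrt{\bar m}).$$

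A block is a cell of $\Lambda$ sites with total mass $\Lambda\bar m(1+t)$, where $|t|\le1$. We put $z=2\Lambda\sqrt{\bar m}\,\omega/\tau$.

The terms linear in $\omega$ have norms that sum to at most $2\tau|z|$. Expanding the product therefore gives, uniformly in $\Lambda$ and in the order of the atoms,

$$\alpha=1+\frac{i\tau z}2\left(1+\frac t2\right)+O(\tau^2|z|^2),\qquad\beta=\frac{i\tau t}4+O(\tau^2|z|).\tag{17}$$

Only imaginary commands can be realized, so we check that no others occur. Reversing $\omega$ amounts to reversing $v$, whence $\alpha(-z)=\alpha^*(z)$ and $\beta(-z)=-\beta^*(z)$. Also $H(-z)=H^*(z)$. The rule therefore preserves the symmetry $g(-z)=-g^*(z)$. This makes $\lim zg$ real and $\kappa$ imaginary.

Adding one defect changes $t$ by $\Delta m/\Lambda\bar m$. If $\Lambda\ge\Delta m/(\bar m\sqrt\tau)$, we can choose the number of defects so that

$$|i\tau t/4-\kappa|\le\tau^{3/2}/2 .$$

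Then $t=O(\tau^{1/2})$, and (17) implies (10) for small $\tau$.

The controller thus prescribes only the *number* of defects in each cell. Their positions in the cell are free. Each cell's concentration tends to $c$ as $\tau\to0$. For any $h<h'<h(0,c)$, Stirling's formula then gives at least $e^{h'\Lambda}$ choices per cell once $\tau$ is small and $\Lambda$ is large. We use $\lfloor N/\Lambda\rfloor$ cells and fill the remaining sites with host atoms, which merely extend the lead. This gives the required count and concentration for $N\ge N_0$.

As $\omega\to0$, the invariant ellipse of the host tends to $mu^2+\bar mv^2=\text{const}$. Hence $2\operatorname{dist}(0,r_{\rm h})\to\ln(\bar m/m)$. Inserting this value of $d$ in (3) gives $\mathcal L_0$. Equations (3) and (11) now give (16) for small $\tau$ and $W_0$.

## Phononic transparency at mid frequency

Let $k_0/\pi$ be irrational, and write $E=\omega^2$ and $E_0=\omega_0^2$. Choose a fixed coordinate $\psi$ in which the host matrix at $E_0$ is a rotation, that is, diagonal. Each block will consist of freely chosen words joined by short spacers.

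**Spacers.** The transfer matrices of words at $E_0$ are dense in $SU(1,1)$. Indeed, their closure is a semigroup containing all rotations, because $k_0/\pi$ is irrational. It also contains the defect matrix $M$. This is a rotation times a nontrivial unipotent matrix, so it moves $0$ by some distance $d>0$.

As the rotation $R$ varies, $MRM$ moves $0$ by every distance in $[0,2d]$. Iterating gives all distances. An element is determined by this distance up to rotations on both sides, which proves density.

Put $\delta=\tau^2$. By compactness there is an $\ell$ such that every element of norm at most 4 lies within $\delta/3$ of the matrix of a word with at most $\ell$ atoms. These words are our spacers.

**Frequency dependence.** Equation (2) gives $M_n(E)=M_n(E_0)[I+(E-E_0)Y_n]$, with $Y_n=-m_ne_{21}$. For a word $T$, let $X_T$ be the sum over its sites of $Q^{-1}Y_nQ$, where $Q$ is the product at $E_0$ of the preceding site matrices.

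In the basis $(\psi,\bar\psi)$, each summand has the form

$$\begin{pmatrix}i\theta&\xi\\ \bar\xi&-i\theta\end{pmatrix},\qquad|\theta|=|\xi|\neq0,$$

because it is nilpotent and nonzero. Conjugation by $SU(1,1)$ preserves the sign of $\theta$. Replacing $\psi$ by $\bar\psi$ if necessary, we may take $\theta>0$ throughout.

The entries of $X_T$ then obey $|\xi_T|\le\theta_T$, and the norms of its summands total $2\theta_T$. For complex $E$ with $\theta_T|E-E_0|\le1$, it follows that

$$\Pi_T(E)=\Pi_T(E_0)\left[I+(E-E_0)X_T+O(\theta_T^2|E-E_0|^2)\right].\tag{18}$$

Two consecutive summands add up to a conjugate of $Y_n+M_n^{-1}Y_{n+1}M_n$. By (2), its determinant is $m_nm_{n+1}\ge m^2$. Since the determinant equals $\theta^2-|\xi|^2$, a word of length $L$ has

$$\theta_T\ge m\lfloor L/2\rfloor.\tag{19}$$

**Assembly of a block.** Fix $h<h'<h(\omega_0,c)$. For arbitrarily large $L$, there is a set $\mathcal T$ of at least $e^{h'L}$ words of length $L$ with concentration within $\varepsilon/2$ of $c$ and $\Xi(\omega_0)\ge1/2$. Their matrices at $E_0$ have norm at most $1+\sqrt2$. Put $\theta_{\max}=\max_{T\in\mathcal T}\theta_T$ and $\Theta=\theta_{\max}/\delta$.

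Start a block with the running product $I$ at $E_0$, and take arbitrary words $T_1,T_2,\dots$ from $\mathcal T$. For each $T_l$, do the following.

1. Choose a rotation $R_l$ so that the $\xi$-entry of $R_l^{-1}X_{T_l}R_l$ points opposite to the sum of the earlier such entries. This sum then never exceeds $\theta_{\max}$ in modulus.
2. Append a spacer that brings the running product within $\delta$ of $R_l$, and then append $T_l$. The product now has norm at most 3, so the next spacer exists.

Stop as soon as $\sum_l\theta_{T_l}\ge\Theta$. Close the block with a spacer that brings the product within $\delta$ of

$$G=\begin{pmatrix}\sqrt{1+|\kappa|^2}&\kappa\\ \bar\kappa&\sqrt{1+|\kappa|^2}\end{pmatrix}.$$

The words $T_l$ contribute

$$\sum_lR_l^{-1}X_{T_l}R_l+O(\delta\Theta)=\Theta\operatorname{diag}(i,-i)+O(\delta\Theta)$$

to the matrix $X$ of the block. By (19), their number is at most $n_{\rm b}=2\Theta/(m\lfloor L/2\rfloor)$. Each spacer contributes an amount bounded independently of $L$. For large $L$, all the spacers together therefore contribute at most $\delta\Theta$.

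With $z=2\Theta(E-E_0)/\tau$, Eq. (18) gives the block matrix on $|z|\le4$ as

$$[G+O(\tau^2)]\left[I+\tfrac{\tau z}2\operatorname{diag}(i,-i)+O(\tau^2)\right].$$

Thus $\alpha=1+i\tau z/2+O(\tau^2)$ and $\beta=\kappa+O(\tau^2)$, so the block is admissible. Since $r_{\rm h}\to0$ as $\omega\to\omega_0$, Eqs. (3) and (11) give the bound (16). The constants are chosen in the order $\tau,\ell,L,\Theta,W_0$, and none depends on $\sigma$.

**Counting.** Feed the procedure any $n=\lfloor N/(L+2\ell)\rfloor$ words from $\mathcal T$. Discard the last block if it is unfinished, and pad to length $N$ with host atoms. At least $n-n_{\rm b}$ words survive.

The final arrangement and the gaps in front of these words determine them, and each gap has at most $2\ell$ sites. The number of distinct arrangements is therefore at least

$$\left(e^{h'L}/(2\ell+1)\right)^{n-n_{\rm b}} .$$

This exceeds $e^{hN}$ for large $L$ and $N\ge N_0$. Spacers and padding occupy a fraction at most $2\ell/L+O(1/N)$ of the chain, so the concentration is within $\varepsilon$ of $c$. This completes the proof of Result 1.

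**Positivity of the entropy.** Suppose a word $P$ of concentration $c'>c$ has $|\operatorname{tr}\Pi_P(E_0)|<2$. If $m_{\rm id}\omega_0^2<4$, a single defect is such a word, with $c'=1$. In general, a defect followed by suitably many host atoms has trace of modulus below 2, because the host rotations are dense. This covers all small $c$.

The powers of $\Pi_P$ are bounded. Consider two pieces, $P$ repeated $q$ times and a host run of the same length. After either piece, a spacer of length bounded independently of $q$ returns the running product to within $1/10$ of $I$. Hence $\Xi(\omega_0)>1/2$.

For large fixed $q$, the first piece with its spacer raises the excess $N_{\rm id}-cN$, and the second lowers it. Both changes lie between fixed positive bounds in modulus. Choose the piece freely in one slot out of every $q'$, and use the other slots to push the excess towards zero. For large $q'$ the excess stays bounded. With a fixed rule for the spacers, different free choices give different words, so $h(\omega_0,c)>0$.

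## Limits on phononic opacity and transparency

Put $\lambda=e^{ik}$, $\mu=\Delta m/m$ and $Z(r)=(1-r)/(1+r)$. Let $r_n$ be the reflection amplitude when all sites before $n$ are host atoms, so that $u_l\propto\lambda^{l-n}+r_n\lambda^{n-l}$ for $l\le n$. Equation (1) at site $n$ gives

$$Z(r_n)=Z(\lambda^2r_{n+1})+2\mu c_nZ(\lambda),\qquad r_{N+1}=0,\tag{20}$$

and $\Xi=1-|r_1|^2$.

The function $Z$ maps the disc onto the right half-plane. By induction, $r_n$ is a rational function of $\lambda$ with real coefficients, and $|r_n|<1$ for $|\lambda|<1$. Moreover $r_n(0)=-c_n\Delta m/m_{\rm id}$. For $0<k<\pi$, $Z(\lambda)$ is imaginary, so $r_{n+1}\mapsto r_n$ is a disc automorphism that depends only on $c_n$ and $k$.

**Opacity.** Write $\langle\cdot\rangle=\pi^{-1}\int_0^\pi dk$. Since $1-|r|^2=4\operatorname{Re}Z/|1+Z|^2$, we have

$$\mathcal L=\sum_n\ln|\phi_n|^2,\qquad\phi_n=\frac{1+Z(r_n)}{1+Z(\lambda^2r_{n+1})}.$$

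Each $\phi_n$ is rational, has no zeros or poles in the open disc, and satisfies $\phi_n(0)=m_n/m$. The mean-value property gives

$$\langle\mathcal L\rangle=2N_{\rm id}\ln(m_{\rm id}/m)\le NJ_+.\tag{21}$$

This is a form of Case's sum rule [15], and is the exact counterpart of the structure-factor sum rule in Ref. [5]. No arrangement has a mean loss above $2\pi N_{\rm id}\ln(m_{\rm id}/m)/\Delta k$ in a window of width $\Delta k$.

**Transparency.** We now bound the geometric mean of the loss from below. The argument combines the entropy approach to Lyapunov exponents [16] with Jensen's formula, as in Szegő's prediction theorem. It uses the chain rule and Pinsker's inequality [17].

Draw a word uniformly from the set in Result 2, and fix $k$. Given the word, draw a point $\vartheta$ on the unit circle from the Poisson kernel at $r_1$. The relative entropy of this kernel with respect to the uniform law is $-\ln(1-|r_1|^2)=\mathcal L$. The mutual information $\mathcal I$ therefore satisfies

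$$\mathbb E\mathcal L\ge\mathcal I(\vartheta;c_1,\dots,c_N)=\sum_n\mathcal I(\vartheta;c_n\mid c_{<n}).\tag{22}$$

Given $c_{<n}$, the automorphism taking $r_n$ to $r_1$ is known. Apply its inverse to $\vartheta$ to get $\vartheta_n$. By conformal invariance, $\vartheta_n$ has the Poisson law at $r_n$ given the whole word, and so has conditional mean $r_n$. Define

$$q_n=\Pr(c_n=1\mid c_{<n}),\qquad\Delta_n(\lambda)=\mathbb E[r_n\mid c_{<n},c_n=1]-\mathbb E[r_n\mid c_{<n},c_n=0],$$

omitting histories with $q_n\in\{0,1\}$.

The two conditional laws of $\vartheta_n$ are at $L^1$-distance at least $|\Delta_n|$. Pinsker's inequality, applied to each law and their mixture, turns (22) into

$$\mathbb E\mathcal L\ge\Gamma(e^{ik}),\qquad\Gamma(\lambda)=\tfrac12\sum_n\mathbb E\left[q_n(1-q_n)|\Delta_n(\lambda)|^2\right].$$

The function $\Gamma$ is a finite sum of squared moduli of functions holomorphic on the closed disc. Hence $\ln\Gamma$ is subharmonic, and $\langle\ln\Gamma\rangle\ge\ln\Gamma(0)$.

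At the origin, $|\Delta_n|=\Delta m/m_{\rm id}$. The binary entropy of $q$ is at most $\sqrt{2q(1-q)}$, as follows from $\ln(1/q)\le(1-q)/\sqrt q$. The conditional entropies of the $c_n$ sum to at least $hN$, so Cauchy–Schwarz gives $\sum_n\mathbb E[q_n(1-q_n)]\ge h^2N/2$. We conclude that

$$\langle\ln(\mathbb E\mathcal L/N)\rangle\ge\ln J_-.\tag{23}$$

Let $\eta=\Delta k/\pi$, and let $J$ be the average of $\mathbb E\mathcal L/N$ over the window. Apply Jensen's inequality inside and outside the window, using (21) outside. Equation (23) gives

$$\ln J_-\le\eta\ln J+(1-\eta)\ln\frac{J_+}{1-\eta}\le\eta\ln J+(1-\eta)\ln J_++\eta .$$

Solving for $J$ proves Result 2.

Finally, suppose the bound in Result 3 holds. By (21) and $\ln x\le x$, the frequencies outside the neighbourhood contribute at most $J_+$ to the left side of (23). Integrating over the neighbourhood, we get

$$\frac1\pi\int\ln\left[\frac{\mathcal L_0+\varepsilon}N+e^{-\Phi(|\omega-\omega_0|)}\right]dk\ge\ln J_--J_+ .$$

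Monotone convergence as $N\to\infty$, together with $dk/d\omega\ge\sqrt m$, shows that $\Phi$ is integrable. This completes the proof of Result 3.

## Conclusions

Two-valued mass disorder of fixed entropy can be transparent across a narrow TFW over a length exponential in the inverse window width, and no faster growth is possible. Widening the target from one frequency to a sufficiently narrow window costs arbitrarily little entropy. Run indefinitely, the rule produces chains with $\gamma\le\frac12e^{-B/W}$ throughout the TFW. Taking $W=B/\ln N$ gives exponentially many chains whose classical thermal conductance, $(k_B/2\pi)\int\Xi\,d\omega$, is at least a constant times $1/\ln N$.

The results are asymptotic. Our constants are not optimized, and we make no claim that the rule outperforms annealing at the sizes simulated in Ref. [5]. We assume exact placement of the defects, and we do not treat nonzero central frequencies with rational $k_0/\pi$. Closing the gap between $B$ and $B'$, and extending the rule to superlattices with several phonon channels, remain open.
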